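# A short proof of the asymptotic expansion for the probability of a Condorcet winner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caizergues, Durand, Noy, de Panafieu and Ravelomanana obtained a complete asymptotic expansion for the probability that a given candidate wins all pairwise contests among $n$ independent voters. The main difficulty in their proof is a saddle point that lies on poles. We remove the poles by an exact identity, after which Taylor's theorem and a volume bound suffice. One formula then gives their large powers theorem, their expansion to all orders, and their explicit result for Impartial Culture. It also gives the supercritical case without their recursion.

## 1. Results

Operations and inequalities on vectors are coordinatewise. We write $z^\ell=\prod_j z_j^{\ell_j}$ and $\mathbf 1=(1,\dots,1)$.

The *tilt at $\zeta$* of a power series $B(z)=\sum_\ell b_\ell z^\ell$ in $d$ variables with nonnegative coefficients is the random vector $X$ with
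$$\mathbb P(X=\ell)=b_\ell\zeta^\ell/B(\zeta).$$
Its mean $\mu$ and covariance matrix $H$ are the gradient and Hessian of $\log B(e^t)$ at $t=\log\zeta$. When $H$ is positive definite, put
$$\gamma(u)=\frac{e^{-u^\top H^{-1}u/2}}{\sqrt{(2\pi)^d\det H}},\qquad \Phi(x)=\int_{u\le x}\gamma(u)\,du .$$
An integral over an empty set of variables means the value of the integrand.

### The theorems

There are $m=d+1\ge2$ candidates. Each of $n$ voters independently draws a ranking from a fixed law under which every ranking has positive probability. Given $\alpha\in(0,1)^d$, candidate $m$ is an *$\alpha$-winner* if, for each $j\le d$, more than $\alpha_jn$ voters prefer $m$ to $j$. A *Condorcet winner* is the case $\alpha=\frac12\mathbf 1$.

For one voter, let $Y_j$ be the indicator that $j$ is preferred to $m$. The polynomial $P(z)=\mathbb E\,z^Y$ has support $\{0,1\}^d$. Put $\beta=\mathbf 1-\alpha$ and $\kappa=\lceil n\beta\rceil-\mathbf 1$. Candidate $m$ is an $\alpha$-winner exactly when the voters' vectors $Y$ sum to at most $\kappa$. This has probability
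$$W_n=[z^\kappa]\frac{P(z)^n}{\prod_j(1-z_j)} .$$

**Theorem 1.** *The function $P(z)/z^\beta$ has a unique minimiser $\zeta$ on $(0,1]^d$. Let $\mu$, $H$, $\gamma$ belong to the tilt of $P$ at $\zeta$. The sets*
$$S=\{j:\zeta_j<1\},\quad C=\{j:\zeta_j=1,\ \mu_j=\beta_j\},\quad F=\{j:\zeta_j=1,\ \mu_j<\beta_j\}$$
*partition $\{1,\dots,d\}$. For the above $\kappa$, or any integer vectors $\kappa=n\beta+O(1)$, and for every $r\ge1$,*
$$W_n=\frac{P(\zeta)^n}{\zeta^\kappa\,n^{|S|/2}}\Big(a_0+\sum_{k=1}^{r-1}a_{k,n}\,n^{-k/2}+O(n^{-r/2})\Big).$$
*Each $a_{k,n}$ is a fixed, explicit polynomial in the bounded vector $\kappa-n\beta$, and*
$$a_0=\frac1{\prod_{j\in S}(1-\zeta_j)}\int_{(0,\infty)^C\times\mathbb R^F}\gamma(0_S,u)\,du>0 .$$

*Impartial Culture* is the uniform law on rankings.

**Theorem 2.** *Let $H$ have diagonal entries $\frac14$ and off-diagonal entries $\frac1{12}$. Under Impartial Culture, candidate $m$ is the Condorcet winner with probability $a_0+a_{1,n}n^{-1/2}+O(n^{-1})$, where*
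$$a_0=\int_{u\ge0}\gamma(u)\,du,\qquad 
a_{1,n}=\begin{cases}0,& n\text{ odd},\\[2pt] -\dfrac6{m+1}\displaystyle\int_{u\ge0}(\mathbf 1\cdot u)\,\gamma(u)\,du,& n\text{ even}.\end{cases}$$
*For odd $n$, the complete expansion contains only integer powers of $1/n$.*

### Previous work

The limiting probability of a Condorcet winner is due to Niemi and Weisberg [13]; see also [11]. The expansions are the main results of Caizergues, Durand, Noy, de Panafieu and Ravelomanana [1].

Their saddle point minimises $P(z)/z^\beta$ over all of $(0,\infty)^d$. When it lies in $(0,1]^d$, it equals our $\zeta$ and $F=\emptyset$. This case of Theorem 1 is [1, Theorems 1, 3, 6 and Section 8]. They reduce the remaining, *supercritical*, case recursively to a signed sum of up to $O(2^m)$ probabilities. Theorem 2, apart from its last sentence, is [1, Theorem 10]. These results rest on a general large powers theorem [1, Theorems 14 and 15], which we also reprove, as Theorem 4.

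Two methods are established for such expansions.

1. One can keep the poles $z_j=1$ and analyse a singular saddle-point integral. This is the method of [1]. Related integrals are treated by Kolassa [8], Kolassa and Li [9], and Baryshnikov, Melczer and Pemantle [3].
2. One can prove a local Edgeworth expansion with a remainder that decays in space, and sum it by the multidimensional Euler–Maclaurin formula. For $\zeta=\mathbf 1$ this is the classical lattice theory of Esseen, Ranga Rao and Bikelis; see [4, Sections 22–23] and [5]. For other $\zeta$ one first tilts, as Bahadur and Ranga Rao [2] do in one dimension.

### What is new

The contribution is the proof, which needs neither singular integrals nor a summation formula. It has two ideas.

- Multiplying by $\prod_j\big(1-(z_j/\zeta_j)^{\kappa_j+1}\big)$ does not change the coefficient of $z^\kappa$. It turns Cauchy's formula into the integral of a pole-free Fourier transform over a box. The identity is the same for $\zeta_j<1$ and $\zeta_j=1$.
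- The box has polynomial volume. If we expand $d$ orders further than needed, the trivial bound on the remainder is enough.

We also obtain two statements that are not in [1]: the single expansion with positive leading coefficient when $F\ne\emptyset$, and the last sentence of Theorem 2.

Several ingredients are classical. For $\zeta_j=1$ our multiplier produces the Dirichlet kernel, long used for binomial probabilities [14, Chapter VII]. The shift by $\frac12$ and the factor $w/(2\sinh(w/2))$ below are the continuity and Sheppard corrections. For $d=1$, $\zeta=1$ and $A=1$, Theorem 3 is a form of the series of Kolassa and McCullagh [10], which recasts that of Esseen [6]. Taylor expansion in the scaling parameter is a standard treatment of Laplace's method; see [7]. Minimising over $(0,1]^d$ is the dominating-point idea of Ney [12].

## 2. The main formula

Fix $\zeta\in(0,1]^d$. Let $A$ and $B$ be power series that converge absolutely in a neighbourhood of $\zeta$. As in [1], assume that $B$ has nonnegative coefficients and satisfies two conditions.

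- *Full rank:* the differences of points of its support span $\mathbb R^d$.
- *Aperiodicity:* if $p\in\mathbb Z^d$, $q\ge2$, and $p\cdot\ell$ is constant modulo $q$ on the support, then $q$ divides every $p_j$.

Let $X$ be the tilt of $B$ at $\zeta$. Put $T=[-\pi,\pi]^d$ and
$$M(w)=\mathbb E\,e^{w\cdot(\mu-X)}=e^{w\cdot\mu}\,\frac{B(\zeta e^{-w})}{B(\zeta)} .$$
The hypotheses on $B$ give
$$H\text{ is positive definite},\qquad \mu_j>0\text{ for all }j,\qquad |M(i\theta)|<1\text{ for }\theta\in T\setminus\{0\}. \tag{1}$$
The first two facts hold because $X\ge0$ and no nonzero linear form in $X$ is constant. For the third, suppose $|M(i\theta)|=1$. Then $\theta\cdot\ell$ is constant modulo $2\pi$ on the support. By full rank, $\theta/2\pi$ solves a nonsingular linear system with integer entries, so it is a rational vector $p/q$. Aperiodicity then gives $\theta\in2\pi\mathbb Z^d$.

Define
$$G(w)=A(\zeta e^{-w})\prod_{j=1}^d\frac{w_j}{e^{w_j/2}-\zeta_je^{-w_j/2}} .$$
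This function is analytic near $iT$. Indeed, if $\zeta_j<1$ the $j$th denominator does not vanish there, and if $\zeta_j=1$ the $j$th factor is $w_j/(2\sinh(w_j/2))$.

Since $\log M(w)=\frac12w^\top Hw+O(|w|^3)$, expansion at $h=0$ defines polynomials $D_k$ by
$$G(hw)\exp\Big(h^{-2}\log M(hw)-\tfrac12w^\top Hw\Big)=\sum_{k\ge0}D_k(w)\,h^k. \tag{2}$$
For a polynomial $D$, let $D(\partial)$ be the operator obtained by replacing each $w_j$ by $\partial_j$. Differentiating $\Phi(x)=\int_{u\le0}\gamma(x+u)\,du$ gives
$$D(\partial)\Phi(x)=\int_{u\le x}D(\partial)\gamma(u)\,du. \tag{3}$$
The integrand is a polynomial times $\gamma$, so $D(\partial)\Phi$ is bounded.

We expand the normalised coefficient
$$c_n(\kappa)=\frac{\zeta^\kappa}{B(\zeta)^n}\,[z^\kappa]\frac{A(z)B(z)^n}{\prod_j(1-z_j)} .$$

**Theorem 3.** *Fix $r\ge1$ and $L>0$. Put $h=n^{-1/2}$ and $x=h(\kappa+\frac12\mathbf 1-n\mu)$. Uniformly over integer vectors $\kappa\in[0,Ln]^d$,*
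$$c_n(\kappa)=\sum_{k<r}h^k\,D_k(\partial)\Phi(x)+O(h^r). \tag{4}$$

**Proof.** *Step 1: remove the poles.* Multiply $AB^n/\prod_j(1-z_j)$ by $\prod_j\big(1-(z_j/\zeta_j)^{\kappa_j+1}\big)$. The coefficient of $z^\kappa$ is unchanged. Whenever $\zeta_j=1$, the pole at $z_j=1$ cancels. The new series therefore converges absolutely on the torus $z=\zeta e^{-w}$, where $w=i\theta$ and $\theta\in T$.

Apply Cauchy's formula on this torus. In each coordinate use the identity
$$e^{\kappa_jw_j}\,\frac{1-e^{-(\kappa_j+1)w_j}}{1-\zeta_je^{-w_j}}=\frac{w_j}{e^{w_j/2}-\zeta_je^{-w_j/2}}\int_{-1/2}^{\kappa_j+1/2}e^{y_jw_j}\,dy_j .$$
The result is
$$c_n(\kappa)=\frac1{(2\pi)^d}\int_{\prod_j[-\frac12,\,\kappa_j+\frac12]}\int_TG(i\theta)\,M(i\theta)^n\,e^{i\theta\cdot(y-n\mu)}\,d\theta\,dy .$$
Substitute $\theta=ht$ and $u=h(y-n\mu)$. Let $g_n(t)=G(iht)M(iht)^n$ for $ht\in T$, and $g_n(t)=0$ otherwise. Then
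$$c_n(\kappa)=\frac1{(2\pi)^d}\int_R\int_{\mathbb R^d}g_n(t)\,e^{it\cdot u}\,dt\,du,\qquad R=\prod_j\big[-h(n\mu_j+\tfrac12),\,x_j\big]. \tag{5}$$
The box $R$ has volume $\prod_jh(\kappa_j+1)=O(h^{-d})$.

*Step 2: apply Taylor's theorem.* We claim that, for every $N$,
$$\int_{\mathbb R^d}\Big|\,g_n(t)-e^{-t^\top Ht/2}\sum_{k<N}h^kD_k(it)\Big|\,dt=O(h^N). \tag{6}$$
Near $0$, write $\log M(w)=\frac12w^\top Q(w)w$, where the matrix $Q$ is analytic and $Q(0)=H$. Choose small $\varepsilon,\delta>0$ such that $\operatorname{Re}\,t^\top Q(i\theta)t\ge2\delta|t|^2$ for all $|\theta|\le\varepsilon$ and $t\in\mathbb R^d$.

For $|t|\le\varepsilon/h$ we have $g_n(t)=f_t(h)$, where
$$f_t(\sigma)=G(i\sigma t)\exp\big(-\tfrac12t^\top Q(i\sigma t)\,t\big),\qquad 0\le\sigma\le h .$$
By (2), the Taylor coefficients of $f_t$ at $0$ are $e^{-t^\top Ht/2}D_k(it)$. The $k$th derivative in $\sigma$ of $G(i\sigma t)$ is $O(|t|^k)$, and that of the exponent is $O(|t|^{k+2})$. Hence
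$$f_t^{(N)}(\sigma)=O\big((1+|t|)^{3N}e^{-\delta|t|^2}\big)$$
uniformly in $\sigma$. This bound is integrable in $t$. By Taylor's theorem, the region $|t|\le\varepsilon/h$ contributes $O(h^N)$ to (6).

For $|t|>\varepsilon/h$, compactness and (1) give $g_n(t)=O(\rho^n)$ for some $\rho<1$, and the support of $g_n$ has volume $O(h^{-d})$. So the integral of $|g_n|$ over this region is exponentially small in $n$. The same holds for the Gaussian terms. This proves (6).

*Step 3: integrate.* Insert (6) into (5), with $N=r+d$. The error is $O(h^N\operatorname{vol}R)=O(h^r)$. Since
$$\frac1{(2\pi)^d}\int_{\mathbb R^d}D_k(it)\,e^{-t^\top Ht/2}\,e^{it\cdot u}\,dt=D_k(\partial)\gamma(u),$$
we obtain
$$c_n(\kappa)=\sum_{k<N}h^k\int_RD_k(\partial)\gamma(u)\,du+O(h^r).$$
Enlarge $R$ to $\{u\le x\}$. Every added point has $u_j<-\mu_j\sqrt n$ for some $j$, so the integrals change by exponentially small amounts. By (3) they become $D_k(\partial)\Phi(x)$. These are bounded, so the terms with $k\ge r$ are $O(h^r)$. ∎

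## 3. The large powers theorem

Keep the hypotheses of Section 2. The point $\zeta$ is the saddle point of [1] for a direction $\lambda$ exactly when $\lambda=\mu$. Let $S=\{j:\zeta_j<1\}$, let $C$ be its complement, and put
$$s=|S|,\qquad \partial_S=\prod_{j\in S}\partial_j,\qquad \omega=\frac{A(\zeta)}{\prod_{j\in S}(1-\zeta_j)},\qquad \eta=\kappa+\tfrac12\mathbf 1-n\mu .$$

**Theorem 4** ([1, Theorems 14 and 15]).

(a) *If $\eta=o(\sqrt n)$, then $n^{s/2}c_n(\kappa)$ tends to*
$$a_0=\omega\,\partial_S\Phi(0)=\frac{\omega}{\sqrt{(2\pi)^d\det H}}\int_{(0,\infty)^C}e^{-u^\top(H^{-1})_{CC}\,u/2}\,du .$$

(b) *If $\eta=O(1)$, then for every $r\ge1$,*
$$n^{s/2}c_n(\kappa)=\sum_{k<r}a_k(\eta)\,n^{-k/2}+O(n^{-r/2}),$$
*where*
$$a_k(\eta)=\sum_{l=0}^k\frac{(\eta\cdot\partial)^l}{l!}\,D_{s+k-l}(\partial)\,\Phi(0). \tag{7}$$

(c) *If $C=\emptyset$, then $a_k=0$ for all odd $k$.*

**Proof.** Put $w_S=\prod_{j\in S}w_j$. The function $G(w)/w_S$ is analytic at $0$, with value $\omega$. By (2), every $D_k$ is divisible by $w_S$, we have $D_k=0$ for $k<s$, and $D_s=\omega w_S$. So (4), taken to order $s+r$, reads
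$$n^{s/2}c_n(\kappa)=\sum_{k<r}h^kD_{s+k}(\partial)\Phi(h\eta)+O(h^r).$$
For (a), take $r=1$ and use $h\eta\to0$. The integral form of $a_0$ follows because $\gamma$ is even. For (b), expand each term about $0$ by Taylor's theorem.

For (c), note that the left side of (2) is invariant under $(h,w)\mapsto(-h,-w)$. Thus $D_k$ has the parity of $k$. If $s=d$ and $k$ is odd, each polynomial $(\eta\cdot w)^lD_{s+k-l}(w)/w_S$ is therefore odd. In (7) it acts on the even function $\partial_S\Phi=\gamma$, so the result vanishes at $0$. ∎

**The first correction.** Suppose $A(\zeta)\ne0$. Reading $D_{s+1}$ from (2) gives
$$a_1(\eta)=\omega\Big((\eta-\nu)\cdot\partial-\tfrac16\,\mathbb E\big[((X-\mu)\cdot\partial)^3\big]\Big)\partial_S\Phi(0),$$
where
$$\nu_j=\frac{\zeta_j\,\partial_jA(\zeta)}{A(\zeta)}+\begin{cases}\dfrac{1+\zeta_j}{2(1-\zeta_j)},&j\in S,\\[6pt] 0,&j\in C.\end{cases}$$
Carrying out the derivatives of $\gamma$ gives [1, Lemma 8].

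Two misprints in [1] affect the comparison. Lemma 8 omits the factor $\zeta_j$ before $\partial_jA$. The display for $a_0$ in Theorem 15 omits $\omega$ and the $\frac12$ in the exponent, both of which are present in Theorem 14.

**The version without poles.** The results on $[z^\kappa]AB^n$ with an arbitrary positive saddle point [1, Theorems 12 and 13] also follow. Rescale $z$ so that every $\zeta_j<1$, and apply Theorem 4 with $A\prod_j(1-z_j)$ in place of $A$.

## 4. Elections

The support of $P$ contains $0$ and the unit vectors, so $P$ has full rank and is aperiodic. We use Section 2 with $A=1$ and $B=P$, so that $W_n=P(\zeta)^n\zeta^{-\kappa}c_n(\kappa)$.

**Proof of Theorem 1.** On $(0,1]^d$ we have $P(z)/z^\beta\ge P(0)\,z_j^{-\beta_j}$ for every $j$, so a minimiser $\zeta$ exists. It is unique because $\log P(e^t)-\beta\cdot t$ has a positive definite Hessian everywhere.

The gradient of this function at $\log\zeta$ is $\mu-\beta$. Minimality on $\{t\le0\}$ gives $\mu_j=\beta_j$ when $\zeta_j<1$, and $\mu_j\le\beta_j$ when $\zeta_j=1$. So $S,C,F$ form a partition.

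If $F=\emptyset$, then $\mu=\beta$, and the result is Theorem 4(b).

In general, for $j\in F$ the coordinate $x_j=(\beta_j-\mu_j)\sqrt n+O(h)$ in (4) is positive and of order $\sqrt n$. Dropping the constraints $u_j\le x_j$ for $j\in F$ therefore changes (3) by an exponentially small amount. So (4) remains true with $\Phi$ replaced by
$$\Phi^*(x)=\int_{\{u\,:\,u_j\le x_j\text{ for all }j\notin F\}}\gamma(u)\,du .$$
This function does not depend on the coordinates in $F$. The other coordinates of $x$ agree with those of $h\eta$, where now $\eta=\kappa+\frac12\mathbf 1-n\beta$ is bounded. The Taylor expansion used for Theorem 4(b) gives the result, with coefficients (7) computed from $\Phi^*$. In particular $a_0=\omega\,\partial_S\Phi^*(0)$, which is the stated integral because $\gamma$ is even. ∎

**Proof of Theorem 2.** Take $\zeta=\mathbf 1$, so that $X$ has the law of $Y$. We have $\mathbb EY_j=\frac12$ and $\mathbb EY_jY_k=\frac13$ for $j\ne k$. Hence $\mu=\frac12\mathbf 1$ and $H$ is as stated.

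Reversing a ranking replaces $Y$ by $\mathbf 1-Y$, so $M$ is even. The function $G(w)=\prod_jw_j/(2\sinh(w_j/2))$ is also even. By (2), $D_0=1$ and $D_k=0$ for all odd $k$.

If $n$ is odd, then $\kappa=\frac{n-1}2\mathbf 1$ and $x=0$. Thus (4) is an expansion in powers of $1/n$, with constant term $\Phi(0)=a_0$.

If $n$ is even, then $\kappa=(\frac n2-1)\mathbf 1$ and $x=-\frac h2\mathbf 1$. Thus
$$W_n=\Phi(-\tfrac h2\mathbf 1)+O(h^2)=a_0-\tfrac h2\,\mathbf 1\cdot\nabla\Phi(0)+O(h^2).$$
Since $H\mathbf 1=\frac{m+1}{12}\mathbf 1$, we have $\mathbf 1\cdot\nabla\gamma(u)=-\frac{12}{m+1}(\mathbf 1\cdot u)\gamma(u)$. By (3) and the substitution $u\mapsto-u$,
$$\mathbf 1\cdot\nabla\Phi(0)=\frac{12}{m+1}\int_{u\ge0}(\mathbf 1\cdot u)\,\gamma(u)\,du .$$
This gives the stated value of $a_{1,n}$. ∎

**Other outcomes.** The proof of Theorem 1 uses only that $Y$ has full support in $\{0,1\}^d$ and that $\kappa=n\beta+O(1)$. It therefore covers the other events considered in [1].

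- For weak winners, take $\kappa=\lfloor n\beta\rfloor$.
- To ignore a contest, delete its coordinate.
- To require that $m$ does not win against $j$, replace $Y_j,\ \beta_j,\ \kappa_j$ by $1-Y_j,\ \alpha_j,\ \lfloor\alpha_jn\rfloor$.

This gives [1, Theorem 8] and removes its restriction on the saddle point. It also gives the exact rate when $W_n\to1$. Indeed, $1-W_n$ is the sum of the probabilities of the other $2^d-1$ patterns of outcomes. Each has a positive leading term, so the sum of those terms is asymptotically equivalent to $1-W_n$. The Mallows examples in [1] are evaluations of the general formulas, and we do not repeat them.

**A numerical check.** For three candidates under Impartial Culture, (2) gives
$$24D_2(w)=-(w_1^2+w_2^2)-\tfrac18(w_1^4+w_2^4)-\tfrac16(w_1^3w_2+w_1w_2^3)-\tfrac1{12}w_1^2w_2^2 .$$
At $0$, the derivatives $\partial_1^2\Phi$, $\partial_1^4\Phi$, $\partial_1^3\partial_2\Phi$, $\partial_1^2\partial_2^2\Phi$ equal $-\frac13$, $\frac{25}6$, $-\frac92$, $\frac32$ times $\gamma(0)=3/(\sqrt2\,\pi)$. Hence, for odd $n$,
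$$W_n=\frac14+\frac{\arcsin(1/3)}{2\pi}+\frac1{8\sqrt2\,\pi n}+O(n^{-2}).$$
At $n=99$ the explicit terms sum to $0.304371$. The exact value computed in [1] is $0.304372$ to six places, and the limit is $0.304087$.

## 5. Comparison with earlier proofs

The proof in [1] treats the pole-free case, the singular case and the higher-order terms in turn. It indents contours around the poles and locates the minimum of the phase outside a shrinking window. It then converts singular complex Gaussian integrals into real ones, using auxiliary integrations and complex changes of variables. Impartial Culture requires a general formula for $a_1$ and a computation of third moments. Supercritical coordinates require a further recursion.

None of these steps is needed here. Identity (5) has no poles and already displays the real domain of integration. Theorem 2 follows from the evenness of $M$ and $G$.

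The classical lattice method must sum a local expansion over many points. It uses a weighted remainder estimate, which requires derivatives of the characteristic function and its approximants, and then Euler–Maclaurin summation in $d$ variables. Here the volume bound replaces the first tool and the identity in Step 1 replaces the second. The cost is $d$ additional terms in Taylor's formula. That would matter under minimal moment assumptions, but in the setting of [1] all the functions are analytic.
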